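\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\veps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\V}{\mathcal{V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[$L^p$ dispersive estimates with rough potentials]{Sharp smoothness conditions for $L^{p}$ dispersive estimates with rough potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how many derivatives a decaying potential $V$ on $\R^n$, $n\geq4$, needs for $e^{-it(-\Delta+V)}$ to satisfy the free $L^{p'}\to L^p$ decay estimate at a given $p<\infty$. Counterexamples of Erdo\u{g}an, Goldberg and Green point to the threshold $\frac{n-3}{2}-\frac np$. We prove that this is the true threshold for all $p$ if $n=4,5$, and in every dimension if $p\geq\frac{4n}{n-1}$. For merely bounded potentials this gives the ranges $p<8$ if $n=4$ and $p<5$ if $n=5$, which are optimal up to the endpoint. We also show that the same formula fails for some $p<3$ whenever $n\geq10$.
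\end{abstract}

\maketitle

\section{Introduction}

In dimensions four and higher, decay of the potential is not enough to make a Schr\"odinger group disperse like the free one. Some smoothness is needed too, and the amount depends on the Lebesgue exponent. In this article we determine that dependence for finite exponents, in dimensions four and five and for large exponents in all dimensions. The guiding idea comes from Rozendaal's work \cite{Roz} on rough pseudodifferential operators: treat the smoothness of a coefficient as an interpolation parameter.

\subsection{Setting}

Let $n\geq4$, $H_0=-\Delta$ and $H=H_0+V$, with $V$ real-valued, bounded and decaying. Write $P_{ac}$ for the projection onto the absolutely continuous subspace of $H$. We say that zero is \emph{regular} if it is neither an eigenvalue nor a resonance of $H$. For $2\leq p\leq\infty$ set $\gamma=\gamma(p):=\frac12-\frac1p$. The dispersive estimate is
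\begin{equation}\label{eq:disp}
\|e^{-itH}P_{ac}\|_{L^{p'}\to L^p}\lesssim|t|^{-n\gamma(p)}\qquad(t\neq0).
\end{equation}

Earlier sufficient conditions were mostly aimed at $p=\infty$. Journ\'e, Soffer and Sogge \cite{JSS} assumed that $\wh V\in L^1$. Yajima \cite{Yaj} obtained \eqref{eq:disp} from $L^p$ bounds for the wave operators, under a weaker Fourier--Lebesgue condition. Goldberg and Visan \cite{GV} showed that the case $p=\infty$ can fail for compactly supported $V\in C^r$ if $r<\frac{n-3}2$. That case was then proved for $r>\frac{n-3}2$ and $n=4,5$ by Cardoso, Cuevas and Vodev \cite{CCV} (see also \cite{CCV2}), and for $r=\frac{n-3}2$ and $n=5,7$ by Erdo\u{g}an and Green \cite{EG}. For bounded potentials the estimate holds with a loss of derivatives \cite{Vod,MV}.

For finite $p$, Erdo\u{g}an, Goldberg and Green \cite{EGG} found compactly supported $C^r$ counterexamples, to $L^p$ bounds for wave operators and to dispersive estimates. The exponent that appears in their work is
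\begin{equation}\label{eq:EGG}
\frac{n-3}{2}-\frac np=n\gamma(p)-\frac32 .
\end{equation}
Is \eqref{eq:EGG} the true threshold for \eqref{eq:disp}? To our knowledge, no matching sufficient condition was known for any finite $p$ at which it is positive.

\subsection{Main results}

Let $C^r_*$ be the Zygmund space, which contains the H\"older space $C^r$. The following is the sharp part of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:intro}
Let $n\geq4$, $2\leq p<\infty$ and $\beta>n$, and suppose that $n\leq5$ or $p\geq\frac{4n}{n-1}$. Let $V$ be real-valued with zero regular. If $\lb x\rb^\beta V\in C^r_*$ for some
\[
r>\max\Big(0,\frac{n-3}2-\frac np\Big),
\]
then \eqref{eq:disp} holds. If $n\leq5$ and $p<\frac{2n}{n-3}$, then $\lb x\rb^\beta V\in L^\infty$ suffices.
\end{theorem}

Some restriction on $p$ or $n$ is needed, as the next theorem shows.

\begin{theorem}\label{thm:counter}
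Let $n\geq4$, $2<p<\infty$ and $r\geq0$. Suppose that one of the following holds:
\begin{enumerate}
\item $r<n\gamma-\frac32$;
\item $r<(n-\frac32)\gamma-\frac54$;
\item $r<(n-2d-2)\gamma-1-\frac2{d+2}$ for some integer $1\leq d\leq n-2$.
\end{enumerate}
Then \eqref{eq:disp} fails for some real-valued, compactly supported $V\in C^r$ with zero regular.
\end{theorem}

Case (1) is the obstruction from \cite{EGG}, and we include its short proof. It shows that Theorem \ref{thm:intro} is sharp up to the borderline value of $r$. Case (2) is stronger than (1) exactly when $p<3$, and it gives new counterexamples as soon as $n\geq10$. Case (3) shows that for bounded potentials in high dimensions the critical value of $\gamma$ is asymptotically $1/n$, not $3/(2n)$; see Corollary \ref{cor:bounded}.

For $n\geq6$ and $p<\frac{4n}{n-1}$ we obtain upper and lower bounds but do not find the exact threshold. Borderline values of $r$ are not treated.

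\subsection{Overview of the proof}

In \cite{Roz}, a rough symbol is split into frequency ranges. The difficult range is handled by interpolating between $p=2$, where almost no smoothness is needed, and an exponent where much is needed. The smoothness varies along with $p$ through an analytic family obtained by applying complex powers of $\lb D\rb$ to the symbol. We do the same with the potential. We work with one frequency block at a time, where such a family amounts to multiplication by a power of the frequency, so the Riesz--Thorin theorem suffices.

The exponents $p=2$ and $p=\infty$ alone are not enough. At these exponents the first Born term costs $-1$ and $\frac{n-3}2$ derivatives. Interpolating gives $(n-1)\gamma-1$, which exceeds \eqref{eq:EGG} by $1/p$. We recover the loss by interpolating off the line of duality. After localizing in space, the early-time half of the first Born term maps $L^1\to L^2$ at a cost of $\frac{n-3}2$ derivatives. It also maps $L^{u'}\to L^\infty$ at a cost of $\frac{n-3}2-\frac nu$ derivatives, whenever $u$ is a Stein--Tomas exponent. The segment joining these two estimates crosses the line of duality at $p=u+2$, where the cost is exactly \eqref{eq:EGG}.

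For the higher Born terms at frequency $\lambda$, we split the potential at a frequency comparable to $\lambda$ and interpolate each part with an $L^2$ bound. These terms have half a derivative to spare.

Several ingredients are borrowed. The kernel formula \eqref{eq:bridge} is classical and is close to the methods of \cite{JSS,CCV2}. The polar coordinate computation \eqref{eq:polar} is modelled on Yajima's treatment of the first Born term \cite{Yaj}. Lemma \ref{lem:local} is in the spirit of Wiener amalgam estimates \cite{CN}. The counterexamples use a Baire category argument, as in \cite{GV,EGG}. They also use two constructions from the theory of the Schr\"odinger maximal function: the wave packet of Dahlberg and Kenig \cite{DK}, and lattice solutions as in \cite{BBCRV,LR}.

\subsection{Organization of this article}

Section \ref{sec:back} introduces the potentials and recalls known estimates. The first Born term is treated in Section \ref{sec:first}, and the Born series at a fixed energy in Section \ref{sec:born}. These are combined in Section \ref{sec:main}. Theorem \ref{thm:counter} is proved in Section \ref{sec:counter}.

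\subsection*{Notation}

We write $\lb x\rb=(1+|x|^2)^{1/2}$, $\hat\eta=\eta/|\eta|$, $D=-i\nabla$, and $\|\cdot\|_{p\to q}$ for the $L^p\to L^q$ norm. The frequencies $\lambda,\mu\geq1$ are powers of two in Sections \ref{sec:back}--\ref{sec:main}. The kernel of $e^{-itH_0}$ is $K_t(x-z)$, where $K_t(x)=(4\pi it)^{-n/2}e^{i|x|^2/4t}$. Implicit constants never depend on $t$, $\lambda$, $\mu$ or the order $j$ of a Born term.

\section{Potentials and free waves}\label{sec:back}

\subsection{Definitions}

Fix $\beta>n$, and set $\|U\|_\beta:=\|\lb x\rb^\beta U\|_{L^\infty}$. Let $X:=L^2(\lb x\rb^\beta\ud x)$ and $X^*:=L^2(\lb x\rb^{-\beta}\ud x)$. Then $L^\infty\subseteq X^*$, and multiplication by $U$ maps $X^*\to X$ with norm $\|U\|_\beta$. Since $n\geq4$, also $\|\lb x\rb^2U\|_{L^2}\lesssim\|U\|_\beta$.

Choose $\chi\in C_c^\infty(-4,4)$ with $\chi=1$ on $[-1,1]$, and set
\[
\chi_\lambda(E):=\chi(E/\lambda^2),\qquad\psi_\lambda:=(\chi_\lambda-\chi_{\lambda/2})\mathbf 1_{(0,\infty)},\qquad P_\lambda:=\chi_\lambda(H_0).
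\]
Let $\wt\psi_\lambda(E):=\wt\psi(E/\lambda^2)$, where $\wt\psi\in C_c^\infty(\frac18,8)$ equals one on $[\frac14,4]$. For a potential $V$ put $V_{\leq\mu}:=P_\mu V$, $V_{\leq1/2}:=0$ and $V_\mu:=V_{\leq\mu}-V_{\leq\mu/2}$. For $\mu\geq2$, the Fourier support of $V_\mu$ lies in $\{\mu/2\leq|\xi|\leq2\mu\}$.

\begin{definition}
For $r\geq0$, the class $\V^r$ consists of the real-valued $V$ with
\[
\|V\|_\beta+\sup_{\mu\geq1}\mu^r\|V-V_{\leq\mu}\|_\beta<\infty.
\]
\end{definition}

The $P_\mu$ are uniformly bounded with respect to $\|\cdot\|_\beta$. So $V\in\V^0$ just means that $\|V\|_\beta<\infty$. For $r>0$, one has $V\in\V^r$ if and only if $\lb x\rb^\beta V\in C^r_*$; see \cite[Section 4.2]{ET}. If $U$ has Fourier support in $\{|\xi|\leq2\mu\}$, then $\|\partial^\alpha U\|_\beta\lesssim\mu^{|\alpha|}\|U\|_\beta$.

\subsection{Known estimates}

Let $R_0^\pm(E):=(H_0-E\mp i0)^{-1}$. Fix $a\in C_c^\infty(\R^n\setminus\{0\})$ with $a=1$ on $\{\frac1{10}\leq|\xi|\leq6\}$.

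\begin{lemma}\label{lem:free}
For $\lambda\geq1$ the following hold.
\begin{enumerate}
\item $\|e^{-isH_0}a(D/\lambda)\|_{X\to X^*}\lesssim\lb\lambda s\rb^{-n/2}$.
\item $\|R_0^\pm(E)\|_{X\to X^*}\lesssim\lambda^{-1}$ for $\lambda^2/8\leq E\leq8\lambda^2$.
\item $\int_\R\|e^{-isH_0}f\|_{X^*}^2\ud s\lesssim\lambda^{-1}\|f\|_2^2$ if $\wh f$ vanishes on $\{|\xi|<\lambda/8\}$.
\item $\int_{\lambda^2/8}^{8\lambda^2}\|R_0^\pm(E)f\|_{X^*}^2\ud E\lesssim\lambda^{-1}\|f\|_2^2$ for all $f\in L^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), let $\lambda|s|\geq1$. The kernel is $O(\lambda^n(\lambda^2|s|)^{-N})$ on $\{|x-y|\leq c\lambda|s|\}$ for every $N$, and outside the ball of radius $c\lambda|s|/2$ one uses the weight. Part (2) is the limiting absorption principle \cite{Agm}, and (3) is Kato smoothing \cite{BK}. For frequencies $|\xi|\geq\lambda/4$, part (4) follows from (3) by Plancherel's theorem in $s$. For $|\xi|\leq\lambda/4$, the symbol of $R_0^\pm(E)$ is $O(\lambda^{-2})$.
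\end{proof}

Set $q:=\frac{2(n+1)}{n-1}$. The Stein--Tomas theorem \cite{Ste} states that, for a sphere $\Sigma$ of radius $R$,
\begin{equation}\label{eq:ST}
\Big\|\int_\Sigma e^{iz\cdot\eta}h(\eta)\,\ud\Sigma(\eta)\Big\|_{L^q_z}\lesssim R^{1/q}\|h\|_{L^2(\Sigma)}.
\end{equation}

Bounded energies require no smoothness. Let $V\in\V^0$, with zero regular. Then $H$ has purely absolutely continuous spectrum on $(0,\infty)$ \cite{Agm}. Moulin and Vodev \cite{MV}, building on \cite{Vod}, proved that
\[
\|e^{-itH}P_{ac}f\|_\infty\lesssim|t|^{-n/2}\|\lb H\rb^{(n-3)/4}f\|_1.
\]
They only need $|V|\lesssim\lb x\rb^{-\delta}$ for some $\delta>\frac{n+2}2$. Moreover, $g(H)$ is bounded on $L^1$ for $g\in C_c^\infty(\R)$ \cite{JN}. Hence, for each fixed $\lambda_0$ and $2\leq p\leq\infty$,
\begin{equation}\label{eq:low}
\|e^{-itH}\chi_{\lambda_0}(H)P_{ac}\|_{p'\to p}\lesssim|t|^{-n\gamma}.
\end{equation}

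\section{The first Born term}\label{sec:first}

For a bounded function $U$, set
\[
S(t;U):=\int_0^te^{-i(t-s)H_0}Ue^{-isH_0}\ud s.
\]
Also set
\begin{equation}\label{eq:rp}
r(p):=\max\Big(n\gamma-\frac32,\ \frac{n(n-1)}{n+1}\gamma-1\Big).
\end{equation}
The first entry is the larger one exactly when $p\geq q+2=\frac{4n}{n-1}$.

\begin{proposition}\label{prop:first}
Let $2\leq p<\infty$ and $\mu\geq2$. If $U$ has Fourier support in $\{\mu/2\leq|\xi|\leq2\mu\}$, then
\[
\|S(t;U)\|_{p'\to p}\lesssim|t|^{-n\gamma}\mu^{r(p)}(\log\mu)\|U\|_\beta .
\]
\end{proposition}

Throughout this section $U$ is as in the proposition and $\|U\|_\beta=1$. By complex conjugation we may assume that $t>0$.

\subsection{The kernel}

For a bounded function $v$ on $[0,1]$, let $S_v$ be defined as $S(t;U)$, with the factor $v(s/t)$ inserted in the integral. If $s=\theta t$, then
\[
K_{t-s}(x-y)K_s(y-z)=K_t(x-z)K_{t\theta(1-\theta)}\big(y-z-\theta(x-z)\big).
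\]
So the kernel of $S_v$ is $K_t(x-z)I_v(x,z)$, where
\begin{equation}\label{eq:bridge}
I_v(x,z)=t\int_0^1v(\theta)\big(e^{-it\theta(1-\theta)H_0}U\big)\big(z+\theta(x-z)\big)\ud\theta .
\end{equation}
Note that $I_v(x,z)=I_{v(1-\cdot)}(z,x)$.

For $\omega\in S^{n-1}$ and $\rho>0$ put $g_\omega(\rho):=\rho^{n-2}\wh U(\rho\omega)$. Insert the Fourier inversion formula for $U$ into \eqref{eq:bridge}, in polar coordinates $\rho\omega$, and substitute $\eta=\theta\rho\omega$. This gives
\begin{equation}\label{eq:polar}
\begin{gathered}
I_v(x,z)=(2\pi)^{-n}\int_{\R^n}e^{i\eta\cdot(x-z)}h(\eta)\ud\eta,\\
h(\eta)=t|\eta|^{1-n}e^{it|\eta|^2}\int v\Big(\frac{|\eta|}\rho\Big)g_{\hat\eta}(\rho)e^{i\rho(z\cdot\hat\eta-t|\eta|)}\ud\rho,
\end{gathered}
\end{equation}
where $v$ is extended by zero. By Plancherel's theorem,
\begin{equation}\label{eq:g}
\int_{S^{n-1}}\|g_\omega\|_{L^2}^2\ud\omega\lesssim\mu^{n-3}\|U\|_2^2,\qquad\int_{S^{n-1}}\|g_\omega\|_{H^2}^2\ud\omega\lesssim\mu^{n-3}.
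\end{equation}

Write $\check g(w):=\int g(\rho)e^{i\rho w}\ud\rho$ and $\Phi_\delta(w):=\delta\lb\delta w\rb^{-3}$. If $m$ is supported in an interval of length $O(\delta)$ and $|m^{(l)}|\lesssim\delta^{-l}$ for $l\leq3$, then
\begin{equation}\label{eq:window}
\Big|\int m(\rho)g(\rho)e^{i\rho w}\ud\rho\Big|\lesssim(\Phi_\delta*|\check g|)(w).
\end{equation}

\subsection{Results for interpolation}

We first reduce to outputs in a single cube.

\begin{lemma}\label{lem:local}
For $2\leq p<\infty$ one has $\|S_v\|_{p'\to p}\lesssim\sup_Q\|\mathbf 1_QS_v\|_{p'\to p}$, where $Q$ ranges over the cubes of side $\mu t$.
\end{lemma}
\begin{proof}
For $\zeta\in\R^n$ and $\tau\in\R$ one has
\[
e^{-i\tau H_0}e^{i\zeta\cdot x}e^{i\tau H_0}f(x)=e^{i\zeta\cdot x-i\tau|\zeta|^2}f(x-2\tau\zeta).
\]
Hence $S_v=Ae^{-itH_0}$, where $Af(x)$ depends only on the values of $f$ in $\overline{B(x,4\mu t)}$. Tile $\R^n$ by cubes $Q$ of side $\mu t$. Let $\phi_Q$ be a rescaled translate of a fixed bump function, with $\phi_Q=1$ within distance $4\mu t$ of $Q$. Then $\mathbf 1_QS_v=\mathbf 1_QS_v\Pi_Q$, where
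\[
\Pi_Q:=e^{itH_0}\phi_Qe^{-itH_0}=e^{-i|x|^2/4t}\phi_Q(2tD)e^{i|x|^2/4t}.
\]
The second expression shows that $\sup_Q\|\Pi_Qf\|_1\lesssim\|f\|_1$, and the first that $\sum_Q\|\Pi_Qf\|_2^2\lesssim\|f\|_2^2$. By interpolation, $\sum_Q\|\Pi_Qf\|_{p'}^p\lesssim\|f\|_{p'}^p$. Now use that $\|S_vf\|_p^p=\sum_Q\|\mathbf 1_QS_v\Pi_Qf\|_p^p$.
\end{proof}

For $0<\theta_0\leq\frac12$, we call $v$ a \emph{bump at scale $\theta_0$} if it is supported in $[\theta_0/2,\min(2\theta_0,\frac23)]$ and $|v^{(l)}|\lesssim_l\theta_0^{-l}$ for all $l$. The next lemma contains the two off-diagonal estimates.

\begin{lemma}\label{lem:edges}
Let $v$ be a bump at scale $\theta_0$, and set $b:=\mu t\theta_0$.
\begin{enumerate}
\item If $b\geq1/\mu$ and $Q$ is a cube of side $\mu t$, then
\[
\|\mathbf 1_QS_v\|_{1\to2}\lesssim\mu^{\frac{n-3}2}\lb b\rb^{-\frac{n-1}2}.
\]
\item If $q\leq u<\infty$, then
\[
\|S_v\|_{u'\to\infty}\lesssim t^{-\frac n2}\mu^{\frac{n-3}2-\frac nu}.
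\]
\end{enumerate}
\end{lemma}
\begin{proof}
In both parts we may insert into \eqref{eq:polar} a smooth cutoff to $\rho\eqsim\mu$.

(1) Fix $z$. The function $h$ in \eqref{eq:polar} is supported where $|\eta|\eqsim\theta_0\mu$, and \eqref{eq:window} applies with $\delta=\mu$. Along each ray, $w=z\cdot\hat\eta-t|\eta|$ satisfies $\ud w=-t\,\ud|\eta|$. So \eqref{eq:g} gives $\|h\|_2^2\lesssim t(\theta_0\mu)^{1-n}\mu^{n-3}\|U\|_2^2$, that is,
\begin{equation}\label{eq:L2kernel}
t^{-n/2}\|I_v(\cdot,z)\|_2\lesssim b^{-\frac{n-1}2}\mu^{\frac{n-3}2}\|U\|_2 .
\end{equation}
This proves (1) for $b\geq1$. The same argument gives \eqref{eq:L2kernel} for every $L^2$ function $U$ with Fourier support in $\{\mu/4\leq|\xi|\leq4\mu\}$.

Let $1/\mu\leq b\leq1$. Choose a smooth cutoff $\wt P$ to that annulus with $\wt PU=U$. Let $\Gamma$ be the tube of radius $Cb$ around a line through $z$ and the centre of $Q$, with $C$ large. Split
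\[
U=\wt P(U\mathbf 1_\Gamma)+\wt P(U\mathbf 1_{\Gamma^c}).
\]
Since $\|U\mathbf 1_\Gamma\|_2\lesssim b^{(n-1)/2}$, the first part is handled by \eqref{eq:L2kernel}.

For $x\in Q$ and $\theta\leq2\theta_0$, the point $z+\theta(x-z)$ lies within $O(b)$ of the axis of $\Gamma$, and $t\theta(1-\theta)\leq2b/\mu$. For $0\leq\tau\leq2b/\mu$, the convolution kernel of $e^{-i\tau H_0}\wt P$ is $O(\mu^n(\mu|y|)^{-n-1})$ on $\{|y|\geq Cb/2\}$, by nonstationary phase. Thus the second part contributes $O(t\theta_0(\mu b)^{-1})=O(\mu^{-2})$ to \eqref{eq:bridge}. Finally,
\[
t^{-n/2}|Q|^{1/2}\mu^{-2}=\mu^{\frac n2-2}\leq\mu^{\frac{n-3}2}.
\]

(2) Fix $x$, and apply \eqref{eq:polar} to $I_{v(1-\cdot)}(z,x)$. Then $I_v(x,\cdot)$ is a translate of $\mathcal F^{-1}h$, where $h$ is now supported in $\{\mu/6\leq|\eta|\leq2\mu\}$. The factor $v(1-|\eta|/\rho)$ confines $\rho$ to an interval of length $O(\delta)$, where $\delta:=\theta_0\mu$. By \eqref{eq:window},
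\[
|h(\eta)|\lesssim t\mu^{1-n}(\Phi_\delta*|\check g_{\hat\eta}|)(w(\eta)),\qquad w(\eta):=x\cdot\hat\eta-t|\eta|.
\]
Put $Y:=1+1/\delta$. Apply Young's inequality, with $\Phi_\delta$ in a weighted $L^1$ space if $\delta\geq1$ and in a weighted $L^2$ space if $\delta<1$. This gives
\[
\|\lb\cdot/Y\rb(\Phi_\delta*|\check g|)\|_{L^2(\R)}\lesssim Y^{-1/2}\|g\|_{H^2}.
\]
Integrating in polar coordinates and using \eqref{eq:g}, we obtain
\begin{equation}\label{eq:hweight}
\|\lb w/Y\rb h\|_2^2\lesssim t\mu^{-2}Y^{-1}.
\end{equation}

Now foliate $\R^n$ by the spheres $|\eta-\eta_0|=R$, where $\eta_0:=x/2t$. On such a sphere, $R^2-|\eta_0|^2=-|\eta|w(\eta)/t$. Hence, on the support of $h$,
\[
|w|/Y\eqsim|\tau(R)|,\qquad\tau(R):=\frac{t(R^2-|\eta_0|^2)}{\mu Y}.
\]
By \eqref{eq:ST} and the Cauchy--Schwarz inequality,
\[
\|\mathcal F^{-1}h\|_q^2\lesssim\|\lb w/Y\rb h\|_2^2\int R^{2/q}\lb\tau(R)\rb^{-2}\ud R,
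\]
where we integrate over those $R$ for which the sphere meets the support of $h$.

We claim that the last integral is $O(\mu^{2/q}Y/t)$. For $R\geq\mu/24$ one has
\[
R^{2/q}\ud R=R^{2/q-1}\frac{\mu Y}{2t}\ud\tau\lesssim\mu^{2/q}\frac Yt\ud\tau.
\]
If $R\leq\mu/24$ occurs, then $|\eta_0|\geq\mu/8$ and $|\tau(R)|\gtrsim t\mu/Y$. This range therefore contributes at most a multiple of $\mu^{1+2/q}(t\mu/Y)^{-1}$, and the claim follows.

Together with \eqref{eq:hweight} this yields $\|I_v(x,\cdot)\|_q\lesssim\mu^{1/q-1}$. Since $\frac{n+1}q=\frac{n-1}2$, Bernstein's inequality gives $\|I_v(x,\cdot)\|_u\lesssim\mu^{\frac{n-3}2-\frac nu}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:first}]
First let $p\geq q+2$. Take a partition of unity on $(0,1)$ consisting of bumps at the scales $\theta_0=\frac12,\frac14,\ldots$ and their reflections about $\frac12$. The reflections give transposed operators, so it suffices to treat the bumps.

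Suppose that $b\geq1/\mu$. Interpolate the two parts of Lemma \ref{lem:edges}, with $u=p-2$ and with weights $2/p$ and $u/p=2\gamma$. The resulting exponents are $p'$ and $p$. By Lemma \ref{lem:local},
\[
\|S_v\|_{p'\to p}\lesssim t^{-n\gamma}\mu^{\frac{n-3}2-\frac np}\lb b\rb^{-\frac{n-1}p}.
\]
Summing over these scales costs a factor $\log\mu$.

The bumps with $b<1/\mu$ add up to a bounded function $v$ supported where $t\theta\leq2\mu^{-2}$. For such times $e^{-i\tau H_0}\wt P$ is uniformly bounded on $L^\infty$, so $|I_v|\lesssim\mu^{-2}$. Also $\|S_v\|_{2\to2}\lesssim\mu^{-2}$. Hence $\|S_v\|_{p'\to p}\lesssim t^{-n\gamma}\mu^{-2}$, and the proposition holds for $p\geq q+2$.

Next we show that $S:=S(t;U)$ satisfies $\|S\|_{2\to2}\lesssim\mu^{-1}$. Let $\Pi$ be the Fourier projection onto $\{|\xi|\leq\mu/8\}$. Lemma \ref{lem:free}(3) gives $\|(1-\Pi)S(1-\Pi)\|_{2\to2}\lesssim\mu^{-1}$. Integrating a derivative in $s$ shows that
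\[
[H_0,S]=-i(Ue^{-itH_0}-e^{-itH_0}U).
\]
The range of $S\Pi$ has Fourier support in $\{|\xi|\geq\mu/4\}$. Therefore, in the $L^2$ operator norm,
\[
\|S\Pi\|\leq16\mu^{-2}\|H_0S\Pi\|\leq\tfrac14\|S\Pi\|+32\mu^{-2}.
\]
So $\|S\Pi\|\lesssim\mu^{-2}$, and by taking adjoints the same holds for $\Pi S$.

Finally, $r(p)$ is affine in $\gamma$ on $2\leq p\leq q+2$, and $r(2)=-1$. The remaining cases follow by interpolation.
\end{proof}

\section{Born terms at a fixed energy}\label{sec:born}

Fix $\lambda\geq1$ and write $P:=P_{8\lambda}$. For an operator-valued function $F$ of time, set
\[
\|F\|_{p,\lambda}:=\sup_t\,(\lambda^{-2}+|t|)^{n\gamma(p)}\|F(t)\|_{p'\to p}\qquad(2\leq p\leq\infty).
\]
By the Riesz--Thorin theorem, $\|F\|_{p,\lambda}\leq\|F\|_{2,\lambda}^{1-2\gamma}\|F\|_{\infty,\lambda}^{2\gamma}$. Convolution in time with $\lambda^2\lb\lambda^2t\rb^{-n-2}$ is bounded in these norms.

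For potentials $U_1,\ldots,U_j$, let $A^\pm(E):=R_0^\pm(E)U_jR_0^\pm(E)\cdots U_1R_0^\pm(E)$, and define
\begin{equation}\label{eq:B}
B_j(t)=B_j(t;U_1,\ldots,U_j):=\frac{(-1)^j}{2\pi i}\int e^{-itE}\psi_\lambda(E)P\big(A^+(E)-A^-(E)\big)P\,\ud E .
\end{equation}
The corresponding term of the Dyson series is
\[
D_j(t):=\int_{0\leq s_1\leq\cdots\leq s_j\leq t}e^{-i(t-s_j)H_0}U_j\cdots e^{-i(s_2-s_1)H_0}U_1e^{-is_1H_0}\ud s,
\]
with oriented integrals for $t<0$. Since $R_0^\pm(E)=\pm i\int_{\pm s>0}e^{isE}e^{-isH_0}\ud s$, one has
\begin{equation}\label{eq:BD}
B_j=(-i)^jP(\kappa_\lambda*D_j)P,\qquad\kappa_\lambda(t):=\frac1{2\pi}\int e^{-itE}\psi_\lambda(E)\ud E.
\end{equation}
Here $|\kappa_\lambda(t)|\lesssim_N\lambda^2\lb\lambda^2t\rb^{-N}$.

\subsection{Multilinear bounds}

In this subsection $j\geq1$ and $\|U_i\|_\beta\leq1$ for all $i$. The first bound requires no smoothness.

\begin{lemma}\label{lem:rough}
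One has $\|B_j\|_{p,\lambda}\leq C^j\lambda^{n\gamma-j}$ for $2\leq p\leq\infty$.
\end{lemma}
\begin{proof}
We treat the two signs in \eqref{eq:B} separately. For $p=2$, apply Lemma \ref{lem:free}(2) to the $j-1$ inner resolvents. Then apply the Cauchy--Schwarz inequality in $E$ and Lemma \ref{lem:free}(4) to the outer two.

For $p=\infty$, write $\psi_\lambda=\psi_\lambda\wt\psi_\lambda^{\,j}$. The integral becomes a convolution in time of $j+1$ factors, separated by the $U_i$. Each factor is of the form
\[
G(s)=\frac1{2\pi}\int e^{-isE}\wt\psi_\lambda(E)R_0^\pm(E)\ud E,
\]
or the same with $\psi_\lambda$. Up to a constant, $G$ is the convolution of $\mathbf 1_{\pm s>0}e^{-isH_0}$ with a kernel satisfying the bounds for $\kappa_\lambda$.

Unitarity and the free dispersive estimate give $\|e^{-isH_0}P\|_{L^1\to X^*}\lesssim\min(\lambda^{n/2},|s|^{-n/2})$. Hence
\[
\|G(s)P\|_{L^1\to X^*}+\|PG(s)\|_{X\to L^\infty}\lesssim\lambda^{n/2}\lb\lambda s\rb^{-n/2}.
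\]
Also $\|G(s)\|_{X\to X^*}\lesssim\lb\lambda s\rb^{-n/2}$. For $G(s)a(D/\lambda)$ this follows from Lemma \ref{lem:free}(1). The remaining part is a Fourier multiplier of size $O(\lb\lambda^2s\rb^{-N})$, by integration by parts in $E$.

Since $n/2>1$, the convolution of $\lb\lambda s\rb^{-n/2}$ with itself is $O(\lambda^{-1}\lb\lambda s\rb^{-n/2})$. Thus $\|B_j(t)\|_{1\to\infty}\leq C^j\lambda^{n-j}\lb\lambda t\rb^{-n/2}$. This proves the case $p=\infty$, and interpolation gives the rest.
\end{proof}

For smooth potentials, most of the factor $\lambda^{n\gamma}$ can be replaced by a power of their frequency.

\begin{lemma}\label{lem:smooth}
Suppose that the $U_i$ have Fourier support in $\{|\xi|\leq2\mu\}$, where $1\leq\mu\leq\lambda/(100j)$. Then
\[
\|B_j\|_{p,\lambda}\leq C^j\mu^{(n-2)\gamma}\lambda^{2\gamma-j}\qquad(2\leq p\leq\infty).
\]
\end{lemma}
\begin{proof}
By Lemma \ref{lem:rough} and interpolation, we may assume that $p=\infty$. Let $\wt a(\xi)$ be a smooth cutoff at scale $\lambda$ that equals one for $\lambda/4\leq|\xi|\leq4\lambda$ and is supported where $\lambda/8\leq|\xi|\leq5\lambda$.

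Together, the potentials shift frequencies by at most $\lambda/50$. So on the range of $1-\wt a(D)$, every resolvent in \eqref{eq:B} acts away from its singularity, and $A^+=A^-$ there. By \eqref{eq:BD}, $B_j=(-i)^j\kappa_\lambda*(D_j\wt a(D))$. It therefore suffices to bound $D_j(t)\wt a(D)$, and we may take $t>0$. For $t\leq\lambda^{-2}$, Bernstein's inequality gives the sufficient bound $C\lambda^nt^j$.

Let $t\geq\lambda^{-2}$ and $\nu:=\max(\mu,t^{-1/2})$, so that $\nu\leq\lambda$. Use a partition of unity to write
\[
\wt a(\eta)=\sum_{\xi\in\nu\Z^n}\phi_\xi\big((\eta-\xi)/\nu\big),
\]
with the $\phi_\xi$ in a bounded subset of $C_c^\infty$. Let $N_\xi$ be the kernel of $D_j(t)\phi_\xi((D-\xi)/\nu)$. We claim that
\begin{equation}\label{eq:N}
|N_\xi(x,z)|\leq C^j\mu^{\frac n2-1}\lambda^{1-j}t^{-\frac n2}\Big\lb\frac{x-z-2t\xi}{\nu t}\Big\rb^{-n-1}.
\end{equation}
Summing over $\xi$ then concludes the proof.

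We first prove \eqref{eq:N} without the last factor. Let $\tau_0,\ldots,\tau_j$ be the lengths of the free propagations in $D_j(t)$, so that $\sum\tau_i=t$. The output frequencies lie within $O(j\nu)$ of $\xi$, so we may insert a cutoff to this ball on the left. By unitarity and the free dispersive estimate, the outer propagators then contribute $e(\tau_0)$ and $j^{n/2}e(\tau_j)$, where
\[
e(\tau):=\min(\nu^{n/2},\tau^{-n/2}).
\]
Lemma \ref{lem:free}(1) applies to the inner propagators. Hence
\[
|N_\xi|\leq C^j\int_{\sum\tau_i=t}e(\tau_0)e(\tau_j)\prod_{0<i<j}\lb\lambda\tau_i\rb^{-n/2}\ud\tau .
\]
One of the $\tau_i$ is at least $t/(j+1)$. With $M:=\int_0^te(\tau)\ud\tau$, it follows that
\[
|N_\xi|\leq C^j\lambda^{1-j}\big(Me(t)+\lambda M^2\lb\lambda t\rb^{-n/2}\big).
\]
If $\nu=\mu$, then $M\lesssim\mu^{n/2-1}\leq\lambda^{n/2-1}$ and $e(t)\leq t^{-n/2}$. If $\nu=t^{-1/2}$, then $t\leq1$, $e\leq t^{-n/4}$ and $M\leq t^{1-n/4}$. In both cases the bracket is $O(\mu^{n/2-1}t^{-n/2})$.

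To obtain the last factor in \eqref{eq:N}, write $N_\xi$ as an integral over the input frequency $\eta$, the frequencies $\zeta_i$ of the $U_i$, and the times $s_i$. The gradient of the phase with respect to $\eta$ is
\[
x-z-2t\eta-2\sum_i(t-s_i)\zeta_i.
\]
Integrate by parts in $\eta$. Multiplying $N_\xi$ by $(x-z-2t\xi)/(\nu t)$ then amounts to applying
\[
2\frac{\eta-\xi}\nu+2\sum_i\Big(1-\frac{s_i}t\Big)\frac{\zeta_i}\nu+\frac i{\nu t}\nabla_\eta
\]
to the amplitude. Since $\nu^2t\geq1$ and $\nu\geq\mu$, each term either replaces $\phi_\xi$ by a similar bump, or replaces one $U_i$ by $\nu^{-1}\partial U_i$ times a bounded function of $s_i$. The previous estimate applies to all the resulting kernels. Repeating this $n+1$ times proves \eqref{eq:N}.
\end{proof}

\subsection{Removing the frequency cutoffs}

\begin{lemma}\label{lem:cutoff}
Let $V\in\V^0$ and $F(t):=e^{-itH}\psi_\lambda(H)$. If $\lambda$ is large in terms of $\|V\|_\infty$, then
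\[
\|F-PFP\|_{p,\lambda}\lesssim\lambda^{-2}\|PFP\|_{p,\lambda}.
\]
\end{lemma}
\begin{proof}
Set
\[
m(t,\xi):=\frac1{2\pi}\int e^{-itE}\,\wt\psi_\lambda(E)\frac{1-\chi_{8\lambda}(|\xi|^2)}{|\xi|^2-E}\,\ud E .
\]
For $\lambda=1$ the fraction is a symbol of order $-2$ in $\xi$. So, by scaling, $m(t,D)$ is convolution with a function of $L^1$ norm $O(\lb\lambda^2t\rb^{-n-2})$.

One has $(H_0-i\partial_t)F=-VF$, and $\wt\psi_\lambda=1$ on the energies that occur in $F$. Therefore
\[
F=PF+\mathcal LF,\qquad\mathcal LF(t):=-\int m(t-s,D)VF(s)\ud s .
\]
In the same way $F=FP+\mathcal RF$, where $\mathcal R$ multiplies from the right. Both $\mathcal L$ and $\mathcal R$ have norm $O(\lambda^{-2}\|V\|_\infty)$ with respect to $\|\cdot\|_{2,\lambda}$ and to $\|\cdot\|_{p,\lambda}$. Since $\|F\|_{2,\lambda}<\infty$, we get $F=\sum_{k,l\geq0}\mathcal L^k\mathcal R^l(PFP)$, and the lemma follows.
\end{proof}

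\section{Main result}\label{sec:main}

Recall the exponent $r(p)$ from \eqref{eq:rp}.

\begin{theorem}\label{thm:main}
Let $n\geq4$, $\beta>n$ and $2\leq p<\infty$. Let $r\geq0$ satisfy $r>r(p)$. If $V\in\V^r$ and zero is regular, then \eqref{eq:disp} holds.
\end{theorem}
\begin{proof}
Constants may depend on $V$, $p$ and $r$.

\subsubsection*{Reduction to the Born terms}
By \eqref{eq:low}, it suffices to find an $\veps>0$ such that, for all large $\lambda$,
\begin{equation}\label{eq:goal}
\|e^{-itH}\psi_\lambda(H)-e^{-itH_0}\psi_\lambda(H_0)\|_{p,\lambda}\lesssim\lambda^{-\veps}.
\end{equation}
Indeed, the free terms with $\lambda>\lambda_0$ add up to $e^{-itH_0}(1-P_{\lambda_0})$, which satisfies the dispersive estimate.

For large $\lambda$, the Born series for the resolvent of $H$ converges, by Lemma \ref{lem:free}(2). Stone's formula then gives
\[
Pe^{-itH}\psi_\lambda(H)P=e^{-itH_0}\psi_\lambda(H_0)+\sum_{j\geq1}B_j[V],\qquad B_j[V]:=B_j(\cdot\,;V,\ldots,V).
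\]
The free term is $O(1)$ in $\|\cdot\|_{p,\lambda}$. By Lemma \ref{lem:cutoff}, it remains to show that $\sum_{j\geq1}\|B_j[V]\|_{p,\lambda}\lesssim\lambda^{-\veps}$.

\subsubsection*{Terms of order at least two}
Let $\mu_j$ be the largest power of two in $[1,\lambda/(100j)]$, and $\mu_j:=\frac12$ if there is none. Then $\|V-V_{\leq\mu_j}\|_\beta\lesssim(j/\lambda)^r$. Write
\[
B_j[V]=\big(B_j[V]-B_j[V_{\leq\mu_j}]\big)+\sum_{1\leq\mu\leq\mu_j}\big(B_j[V_{\leq\mu}]-B_j[V_{\leq\mu/2}]\big).
\]
By multilinearity, each bracket is a sum of $j$ terms in which one argument is $V-V_{\leq\mu_j}$, respectively $V_\mu$. Lemmas \ref{lem:rough} and \ref{lem:smooth} give
\[
\|B_j[V]\|_{p,\lambda}\leq C^j\lambda^{n\gamma-r-j}+C^j\lambda^{2\gamma-j}\sum_{\mu\leq\lambda}\mu^{(n-2)\gamma-r}\leq C^j\lambda^{\frac32-j}.
\]
Here we used that $n\gamma-r<\frac32$ and $2\gamma<\frac32$. For large $\lambda$, the sum over $j\geq2$ is $O(\lambda^{-1/2})$.

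\subsubsection*{The term of order one}
Choose $\mu_0\eqsim\lambda^{1/(np)}$. By Lemma \ref{lem:smooth},
\[
\|B_1[V_{\leq\mu_0}]\|_{p,\lambda}\lesssim\mu_0^{(n-2)\gamma}\lambda^{-2/p}\lesssim\lambda^{-1/p}.
\]
Put $U:=V-V_{\leq\mu_0}$. Then $S(t;U)=\sum_{\mu>\mu_0}S(t;V_\mu)$ strongly on $L^2$. By Proposition \ref{prop:first},
\[
\|S(t;U)\|_{p'\to p}\lesssim|t|^{-n\gamma}\sum_{\mu>\mu_0}\mu^{r(p)-r}\log\mu\lesssim\lambda^{-\veps}|t|^{-n\gamma}
\]
for a small $\veps>0$. For $|t|\leq\lambda^{-2}$, Bernstein's inequality gives $\|PS(t;U)P\|_{p'\to p}\lesssim\lambda^{2n\gamma-2}$. Hence $\|PS(\cdot\,;U)P\|_{p,\lambda}\lesssim\lambda^{-\veps}$. By \eqref{eq:BD}, the same bound holds for $B_1[U]$. This proves \eqref{eq:goal}.
\end{proof}

Theorem \ref{thm:intro} follows. Indeed, $r(p)$ is given by \eqref{eq:EGG} for $p\geq\frac{4n}{n-1}$. For smaller $p$ one has $r(p)<\frac{n-5}4$, so $r(p)$ is negative if $n\leq5$.

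\section{Counterexamples}\label{sec:counter}

In any dimension, write $T(\sigma):=e^{-i\sigma H_0/\lambda}$. For Schwartz functions $f$ and $g$, set
\[
\Lambda(y):=\int_0^1T(\sigma)f(y)\,\overline{T(\sigma-1)g(y)}\,\ud\sigma .
\]
Then $\lb S(1/\lambda;U)f,g\rb=\lambda^{-1}\int U\Lambda$. For real potentials that are small and supported in a fixed ball, zero is regular and $P_{ac}=1$ \cite{Kato}.

\subsection{A necessary condition}

\begin{lemma}\label{lem:nec}
Suppose that \eqref{eq:disp} holds for all real $V\in C^r$ of sufficiently small norm that are supported in $\overline{B(0,4)}$. Let $f$ and $g$ depend on $\lambda\geq1$, with $\|f\|_{H^k}\lesssim_k\lambda^k\|f\|_2$ and $\|g\|_{H^k}\lesssim_k\lambda^k\|g\|_2$ for all $k$. Then, for each $\veps>0$,
\begin{equation}\label{eq:nec}
\|\Lambda\|_{L^1(B(0,3))}\lesssim\lambda^{1+r+n\gamma+\veps}\|f\|_{p'}\|g\|_{p'}+\lambda^{-1}\|f\|_2\|g\|_2 .
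\end{equation}
\end{lemma}
\begin{proof}
The potentials for which \eqref{eq:disp} holds with a given constant form a relatively closed set. By Baire's theorem, the constant is uniform on a ball around some $V_0$. For small $U$ and $0<t\leq1$, Duhamel's formula gives
\[
e^{-it(H_0+V_0+U)}-e^{-it(H_0+V_0)}=-iS(t;U)+O(t^2\|U\|_\infty)
\]
in the $L^2$ operator norm. Take $t=1/\lambda$. By linearity, every complex $U\in C^r$ supported in $\overline{B(0,4)}$ satisfies
\[
\Big|\int U\Lambda\Big|\lesssim\lambda^{1+n\gamma}\|U\|_{C^r}\|f\|_{p'}\|g\|_{p'}+\lambda^{-1}\|U\|_\infty\|f\|_2\|g\|_2 .
\]
Let $0\leq\phi\in C_c^\infty(B(0,4))$ equal one on $B(0,3)$, and choose $U=\phi\,P_{\lambda^{1+\veps}}(\overline{\operatorname{sgn}\Lambda})$. Then $\|U\|_\infty\lesssim1$ and $\|U\|_{C^r}\lesssim\lambda^{r(1+\veps)}$. Since $\|\phi\Lambda\|_{W^{k,1}}\lesssim\lambda^k\|f\|_2\|g\|_2$,
\[
\int U\Lambda=\|\phi\Lambda\|_1+O(\lambda^{-k\veps}\|f\|_2\|g\|_2)
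\]
for every $k$. Take $k\geq1/\veps$ and rename $\veps$.
\end{proof}

\subsection{The examples}

Let $\delta^\lambda$ be the heat kernel on $\R^m$ at time $\lambda^{-2}$. Then $\|\delta^\lambda\|_{p'}\eqsim\lambda^{m/p}$ and $\|\delta^\lambda\|_2\eqsim\lambda^{m/2}$. For $|y|\eqsim1$, the explicit evolution of a Gaussian gives, uniformly in $0<\sigma\leq1$,
\[
T(\sigma)\delta^\lambda(y)=\lambda^{m/2}\Big[e^{i\lambda|y|^2/4\sigma}(4\pi i\sigma)^{-m/2}e^{-|y|^2/4\sigma^2}+O(\lambda^{-1})\Big].
\]
So, if $|y|\eqsim|y-z|\eqsim1$, then
\begin{equation}\label{eq:gauss}
T(\sigma)\delta^\lambda(y-z)\,\overline{T(\sigma-1)\delta^\lambda(y)}=\lambda^m\big[e^{i\lambda\Psi_z(\sigma,y)}A_z(\sigma,y)+O(\lambda^{-1})\big],
\end{equation}
where
\[
\Psi_z(\sigma,y)=\frac{|y-z|^2}{4\sigma}+\frac{|y|^2}{4(1-\sigma)}.
\]
The amplitude $A_z$ is smooth and independent of $\lambda$. It has no zeros for $0<\sigma<1$, and it vanishes to infinite order at $\sigma=0$ and $\sigma=1$.

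\begin{proof}[Proof of Theorem \ref{thm:counter}]
Suppose that no such $V$ exists, so that \eqref{eq:nec} holds. We let $\lambda\to\infty$ in three examples and show that none of (1), (2), (3) can hold. In each example the last term of \eqref{eq:nec} is negligible, and we use that $2m/p=m-2m\gamma$.

\subsubsection*{Point sources}
Let $m=n$ and $f=g=\delta^\lambda$. By \eqref{eq:gauss} and stationary phase at $\sigma=\frac12$, one has $|\Lambda(y)|\gtrsim\lambda^{n-1/2}$ for $1\leq|y|\leq2$. Hence $n-\frac12\leq1+r+n\gamma+2n/p$, that is, $r\geq n\gamma-\frac32$.

\subsubsection*{A pulse}
Let $m=n-1$ and $x=(x_1,x'')$. Set $F(\sigma):=T(\sigma)F_0$, where $F_0(x_1):=\lambda^{1/4}e^{i\lambda x_1/2-\lambda x_1^2/4}$. Then
\[
|F(\sigma,y_1)|^2=\frac{\lambda^{1/2}}{(1+\sigma^2)^{1/2}}\exp\Big(-\frac{\lambda(y_1-\sigma)^2}{2(1+\sigma^2)}\Big),
\]
and $\|F(\sigma)\|_{p'}\eqsim\lambda^{-\gamma/2}$ for $0\leq\sigma\leq1$. Fix a unit vector $e\in\R^m$, and let $z_l:=l\lambda^{-1/2}e$ for integers $|l|\leq\lambda^{1/2}/2$. For signs $\epsilon_l=\pm1$, take
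\[
f:=F(0)\otimes\sum_l\epsilon_l\,\delta^\lambda(\cdot-z_l),\qquad g:=F(1)\otimes\delta^\lambda .
\]
Then $\|f\|_{p'}\|g\|_{p'}\lesssim\lambda^{\frac14-\frac\gamma2+\frac{2m}p}$ and $\|f\|_2\|g\|_2\lesssim\lambda^{m+\frac14}$. Also $\Lambda=\sum_l\epsilon_l\Lambda_l$, where
\[
\Lambda_l(y)=\lambda^m\int_0^1|F(\sigma,y_1)|^2\big[e^{i\lambda\Psi_{z_l}(\sigma,y'')}A_{z_l}(\sigma,y'')+O(\lambda^{-1})\big]\ud\sigma
\]
for $y$ in a small fixed ball around $(\frac12,e)$.

One has $\partial_\sigma\Psi_z(y_1,y'')=0$ exactly when $|y''-z|=\frac{y_1}{1-y_1}|y''|$. This equation has a solution $z\in\R e$ near zero. So for each such $y$ there is an $l$ with $|\partial_\sigma\Psi_{z_l}(y_1,y'')|\lesssim\lambda^{-1/2}$. For this $l$, substitute $\sigma=y_1+\lambda^{-1/2}u$. Up to an error $O(\lambda^{-1/2})$ and a factor of size one, the integral becomes
\[
\int_\R\exp\Big(-\frac{u^2}{2(1+y_1^2)}+ic_1u+ic_2u^2\Big)\ud u,
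\]
with $c_1,c_2$ real and bounded. The modulus of this Gaussian integral is bounded from below. Hence $\max_l|\Lambda_l(y)|\gtrsim\lambda^m$.

The average of $|\sum_l\epsilon_l\Lambda_l(y)|$ over all signs is at least $\max_l|\Lambda_l(y)|$. So some choice of signs gives $\|\Lambda\|_{L^1(B(0,3))}\gtrsim\lambda^m$. By \eqref{eq:nec},
\[
m\leq1+r+n\gamma+\tfrac14-\tfrac\gamma2+\tfrac{2m}p,
\]
that is, $r\geq(n-\frac32)\gamma-\frac54$.

\subsubsection*{A lattice}
Let $m=n-d-1$ and $x=(x',x'',x_n)\in\R^d\times\R^m\times\R$. Put $L:=\lambda^{(d+1)/(d+2)}$ and $\Xi:=L\Z^d\cap B(0,\lambda)$, so that $N:=\#\Xi\eqsim\lambda^{d/(d+2)}$. Let $\varphi\in C_c^\infty(\R^d)$ equal one on a large ball. For $v\in[0,L]^d$, set
\[
F(\sigma):=T(\sigma)\Big(\varphi(x')\sum_{\xi\in\Xi}e^{i(\xi+v)\cdot x'}\Big).
\]
For $0\leq\sigma\leq1$ one has $\|F(\sigma)\|_{p'}\lesssim\|\lb x'\rb^dF(\sigma)\|_2\lesssim N^{1/2}$. With $s=\sigma/\lambda$ and $|y'|\leq1$,
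\[
|F(\sigma,y')|=\Big|\sum_{\xi\in\Xi}e^{i\xi\cdot(y'-2sv)-is|\xi|^2}\Big|+O(N/\lambda).
\]

Let $s_k:=2\pi k/L^2$. There are about $N$ integers $k$ with $\lambda s_k\in[\frac13,\frac23]$. Call $y'$ \emph{good} if, for one of them, $y'-2s_kv$ lies within $1/(2\lambda)$ of $\frac{2\pi}L\Z^d$. In that case $|F(\sigma,y')|\geq N/2$ for $|\sigma-\sigma_0|\leq c/\lambda$, where $\sigma_0:=\lambda s_k$.

Choose $v\in[0,L]^d$ and $y'\in\R^d/\frac{2\pi}L\Z^d$ independently and uniformly. The points $y'-2s_kv$ are then uniform on this torus and pairwise independent. Each lies within $1/(2\lambda)$ of zero with probability about $1/N$. By the second moment method, we can fix $v$ such that the good points in $B(0,1)$ have measure $\gtrsim1$.

Let $\varphi_1\in C_c^\infty(\R)$ equal one on a large interval. For $|\omega|\leq C_0$, choose $a_1,a_2\geq0$ with $a_1^2-a_2^2=\omega$ and $a_1a_2=0$. Take
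\[
f:=F(0)\otimes\delta^\lambda\otimes\varphi_1e^{i\lambda a_1x_n},\qquad g:=F(1)\otimes\delta^\lambda\otimes T(1)(\varphi_1e^{i\lambda a_2x_n}).
\]
Then $\|f\|_{p'}\|g\|_{p'}\lesssim N\lambda^{2m/p}$ and $\|f\|_2\|g\|_2\lesssim N\lambda^m$. On the set where $|y'|,|y_n|\leq1\leq|y''|\leq2$, one has $|\Lambda|=\lambda^m|J_\omega|$ up to an error of $L^1$ norm $O(N\lambda^{m-1})$. Here
\[
J_\omega(y):=\int_0^1|F(\sigma,y')|^2e^{i\lambda(\Psi_0(\sigma,y'')-\omega\sigma)}A_0(\sigma,y'')\ud\sigma .
\]

Let $\varrho\geq0$ be a Schwartz function with $\varrho\geq1$ on $[-1,1]$ and with $\wh\varrho$ compactly supported. For good $y'$, put $\omega_0:=\partial_\sigma\Psi_0(\sigma_0,y'')$, which is bounded. If $C_0$ is large, Fourier inversion gives
\[
\int_{|\omega|\leq C_0}|J_\omega(y)|\ud\omega\gtrsim\Big|\int_0^1\varrho(\lambda(\sigma-\sigma_0))|F|^2e^{i\lambda(\Psi_0-\omega_0\sigma)}A_0\,\ud\sigma\Big|.
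\]
On the right, $e^{i\lambda(\Psi_0-\omega_0\sigma)}A_0=c_0+O(|\sigma-\sigma_0|+\lambda|\sigma-\sigma_0|^2)$ with $|c_0|\eqsim1$, and $|F|\lesssim N$. The constant term contributes at least $cN^2/\lambda$, and the error contributes $O(N^2/\lambda^2)$.

Integrating \eqref{eq:nec} over $\omega$ therefore yields
\[
N^2\lambda^{m-1}\lesssim N\lambda^{1+r+n\gamma+\veps+2m/p}+N\lambda^{m-1}.
\]
Hence $r\geq(n-2d-2)\gamma-1-\frac2{d+2}$.
\end{proof}

We conclude with the consequences for bounded potentials. Let $\gamma_n$ be the supremum of $\gamma(p)$ over those $p$ for which \eqref{eq:disp} holds for every real, bounded, compactly supported $V$ with zero regular.

\begin{corollary}\label{cor:bounded}
One has $\gamma_4=\frac38$ and $\gamma_5=\frac3{10}$, corresponding to $p=8$ and $p=5$. For $n\geq6$,
\[
\frac{n+1}{n(n-1)}\leq\gamma_n\leq\min\Big(\frac3{2n},\frac5{4n-6}\Big).
\]
Moreover, $n\gamma_n=1+O(n^{-1/2})$ as $n\to\infty$.
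\end{corollary}
\begin{proof}
Take $r=0$ in Theorems \ref{thm:main} and \ref{thm:counter}. For the last statement, use case (3) with $d=\lfloor\sqrt n\rfloor$.
\end{proof}

\begin{remark}
Let $W_\pm$ be the wave operators. Since $e^{-itH}P_{ac}=W_\pm e^{-itH_0}W_\pm^*$, they are unbounded on $L^p$ for the potentials in Theorem \ref{thm:counter}. For $p<3$ and large $n$, this enlarges the range of counterexamples in \cite{EGG}.
\end{remark}

\end{document}
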